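\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The Optimality of Weber's Class Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Weber's reduction factor $72$ is best possible for modular
functions, of any level, that are holomorphic on the upper half plane
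and yield class invariants for infinitely many discriminants not
divisible by $16$. As a consequence we obtain a sharp lower bound for
the degree of a function on $X_0(n)$ over $\Q$ whose poles are cusps.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\cF$ be the field of modular functions of all levels whose
$q$-expansions have cyclotomic coefficients. An imaginary quadratic
point $\tau$ of the upper half plane $\fh$ determines an order $\co$,
the multiplier ring of the lattice $[\tau,1]$. For $f\in\cF$, we call
$f(\tau)$ a \emph{class invariant} for the discriminant of $\co$ if it
lies in the ring class field of $\co$. The size of these numbers is
governed by the \emph{reduction factor}
\[
r(f)=\frac{\deg j}{\deg f},
\]
where the degrees are taken on any modular curve carrying both
functions. Indeed, when $j(\tau)$ has large logarithmic height, the
height of $f(\tau)$ is asymptotically $r(f)$ times smaller.

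Weber's function \cite{weber} satisfies
\[
\ff(\tau)=\frac{\eta(\tau)^2}{\eta(\tau/2)\eta(2\tau)},\qquad
(\ff^{24}-16)^3=j\,\ff^{24},
\]
so $r(\ff)=72$. The number $\ff(\sqrt{-n})/\sqrt2$ is a class invariant
for the discriminant $-4n$ whenever $n\equiv7\bmod8$ and $3\nmid n$.
Many other small class invariants have been found since, among them the
values of principal moduli studied by Cox, McKay and Stevenhagen
\cite{cms}. None has a larger reduction factor (see \cite{hs}).
Br\"oker and Stevenhagen \cite[Thm.~4.1]{bs} proved that
$r(f)\le100.83$ for every $f$, and that Selberg's eigenvalue conjecture
would give $r(f)\le96$. They left open whether Weber's factor can be
beaten. We prove that a holomorphic function cannot beat it, under a
mild condition on the discriminants.

\begin{thm}
\label{mainthm}
Let $f\in\cF$ be nonconstant and holomorphic on $\fh$. Suppose that $f$
yields class invariants for infinitely many discriminants not divisible
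by $16$. Then $r(f)\le72$.
\end{thm}

\noindent
There is no restriction on the level or on the zeros of $f$, and all
fundamental discriminants are allowed. The functions holomorphic on
$\fh$ are those integral over $\Q^{\mathrm{ab}}[j]$. They include eta
quotients, Siegel functions, McKay--Thompson series, and all polynomials
in these. We do not settle the case of functions with poles in $\fh$.

The proof uses no spectral theory. Its main part, in
Sections~\ref{model} and~\ref{two}, studies the reduction of $f$ modulo
$2$ when the level is divisible by an arbitrary power of $2$. In
Section~\ref{proof} we deduce the theorem, using Shimura reciprocity and
a bound for linear systems that comes from large primes.
Section~\ref{haupt} compares our results with earlier work and proves
the following consequence for the functions considered in \cite{cms}.

\begin{cor}
\label{maincor}
Let $f$ be a nonconstant $\Gamma_0(n)$-modular function with rational
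$q$-expansion at $\infty$.
\begin{enumerate}
\item If $f$ is holomorphic on $\fh$, then its degree on $X_0(n)$ is at
least $\frac{n}{72}\prod_{p\mid n}(1+\frac1p)$. This bound is attained
whenever $2304\mid n$.
\item If $f$ is a principal modulus for a discrete group
$G\supset\Gamma_0(n)$, then $r(f)\le72$. Equivalently,
$G\backslash\fh$ has area at most $24\pi$.
\end{enumerate}
\end{cor}

\section{Cusps, Components, and Supersingular Points}
\label{model}

\noindent
Let $M\ge3$, and let $p\nmid M$ be prime. The curve $X(M)$ over
$\overline{\mathbb F}_p$ has $\frac{p-1}{12}\deg j$ supersingular
points. Its endomorphism
\begin{equation}
\label{frob}
\Phi:(E,\alpha)\longmapsto\big(E^{(p^2)},\,p^{-1}\alpha^{(p^2)}\big)
\end{equation}
is purely inseparable of degree $p^2$. It fixes every supersingular
point, since there the kernel of $E\to E^{(p^2)}$ is $E[p]$. At a cusp,
the subgroup $\mu_M$ of the Tate curve defines a line
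$\ell\subset(\Z/M\Z)^2$, and $\Phi$ does not change this line.

In this section and the next, $p=2$ and $M$ is odd. Put
$k=\overline{\mathbb F}_2$, and let $W$ be its ring of Witt vectors.
Write $Y$ for $X(M)_k$ and $S$ for its set of supersingular points.
For $n\ge1$, let $Y_n$ be the compactified modular curve over $W$ that
classifies cyclic isogenies
\[
E_0\to E_1\to\dots\to E_n
\]
of degree $2^n$, together with a level $M$ structure of fixed Weil
pairing. The value of the pairing plays no role. The \emph{mass} of a
divisor $D$ on the generic fibre is
\[
\|D\|=\frac{\deg D}{2^{n-2}|S|}.
\]
Mass is preserved by pullback along the two maps $Y_{n+1}\to Y_n$, and
the polar divisor of a function $f$ has mass $72/r(f)$.

We recall the structure of $Y_n$ from \cite[Thms.~6.6.1 and 13.4.7]{km}
and \cite[\S1]{edix}. It is regular, with special fibre
$\sum_{b=0}^n m_bC_b$, where $m_0=m_n=1$ and
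$m_b=2^{\min(b,n-b)-1}$ otherwise. The map given by $E_n$ sends each
$C_b$ bijectively to $Y$, and the degree of $m_bC_b$ over $Y$ is
\[
\rho_0=1,\qquad \rho_b=2^{b-1}\quad(0<b<n),\qquad \rho_n=2^n.
\]
The components are disjoint except that they all meet above each
$s\in S$. There the special fibre has completed local ring
\begin{equation}
\label{local}
k[[x,y]]\Big/\prod_{b=0}^n(y-y_b)^{\rho_b},\qquad y_b=x^{2^{n-2b}},
\end{equation}
where $x$ and $y$ are deformation parameters of $E_n$ and $E_0$. For
both we use the parameter $t$ of the Deuring family
$V^2+tUV+V=U^3$, whose discriminant is $\Delta\equiv1+t^3\bmod2$.
We normalize the valuation on the algebraic closure of $k((x))$ by
$\ord x=2^{2-n}$, so that
\[
\ord y_b=4^{1-b}.
\]
Dualizing the isogeny exchanges $b$ with $n-b$ and $x$ with $y$. Thus
every statement about the \emph{left end} $b=0$ has a mirror image at
the \emph{right end} $b=n$.

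A geometric cusp of $Y_n$ has \emph{type} $(b,\ell)$ if it specializes
to $C_b$ and has line $\ell$. An effective $\Q$-divisor supported on the
cusps is \emph{admissible} if its multiplicities depend only on the
type. Such a divisor is defined over $W[\frac12]$. The next section
proves the following.

\begin{thm}
\label{twothm}
If $D$ is an admissible divisor on $Y_n$ with $\|D\|<1$, then every
function whose poles are bounded by $D$ is constant.
\end{thm}

\noindent
We shall need certain square roots of functions. Fix $n\ge5$ and an
admissible divisor $D$. The letter $F$ always denotes a nonzero
expression
\[
F=\Delta(E_0)^{\epsilon/2}\Delta(E_n)^{\epsilon'/2}H,\qquad
\epsilon,\epsilon'\in\{0,1\},
\]
where $H$ is a rational section of
$\omega_{E_0}^{-6\epsilon}\otimes\omega_{E_n}^{-6\epsilon'}$ on $Y_n$,
and the poles of the function $F^2$ on the generic fibre are bounded by
$2D$. We call $F$ \emph{odd} or \emph{even} at the left end according as
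$\epsilon=1$ or $0$, and likewise at the right end. Write
\[
\tfrac12\dv F^2=\mathcal Z-\overline D+\sum_b v_bm_bC_b,\qquad
v_b\in\tfrac1{m_b}\Z,
\]
with $\overline D$ the closure of $D$ and $\mathcal Z$ horizontal and
effective. Multiplying $F$ by $2$ adds $1$ to each $v_b$. Put
\[
P_b=\frac{\overline D\cdot m_bC_b}{2^{n-2}|S|},\qquad
Z_b=\frac{\mathcal Z\cdot m_bC_b}{2^{n-2}|S|},\qquad
\delta_b=P_b-Z_b.
\]
Then $\sum P_b=\sum Z_b=\|D\|$. A principal divisor has degree $0$ on
$C_b$, so \eqref{local} gives
\begin{equation}
\label{lap}
\delta_b=\sum_{c\ne b}\kappa_{bc}(v_c-v_b),\qquad
\kappa_{bc}=\rho_b\rho_c\,4^{1-\max(b,c)}.
\end{equation}
Note that $\sum_{c\ne b}\kappa_{bc}=2$ for every $b$.

If $v_b\ge0$, then $F$ has a restriction $F_b$ to $C_b$, which vanishes
exactly when $v_b>0$. We view $F_b$ in the perfect closure of $k(Y)$.
Away from $S$, its poles are bounded by a cuspidal $\Q$-divisor $D_b$ on
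$Y$ of degree $2^{n-2}|S|P_b/\rho_b$, whose multiplicities depend only
on $\ell$. Counting zeros and poles, we see that if $F_b\ne F_c$ and
$\ord(F_b-F_c)\ge\lambda$ at every $s\in S$, then
\begin{equation}
\label{count}
P_b/\rho_b+P_c/\rho_c\ge\lambda.
\end{equation}
Similarly $P_b/\rho_b\ge\lambda$ if $F_b\ne0$ and $\ord F_b\ge\lambda$
at every $s$.

To estimate these orders, choose numbers $u_b\in\frac1{m_b}\Z$ with
$u_b\le v_b$ and $u_0=0$. Let $a$ be the first index with $u_a\ne0$, or
$a=\infty$ if there is none, and set
\[
e_b=\rho_bu_b,\qquad \theta=\sum_b e_b4^{1-b},\qquad \nu=4^{1-a}.
\]
The $e_b$ are integers, and they are even for $b>n/2$. Let
$\nu_1=4^{1-b}$ for the first $b$ with $e_b$ odd, or $\nu_1=0$ if there
is none.

The completed local ring of $Y_n$ above $s$ is factorial. Trivialize the
bundles $\omega$ by means of the Deuring family, and divide $H$ by the
$m_bu_b$-th powers of local equations for the $C_b$. The quotient is
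regular, and we represent its reduction modulo $2$ by a nonzero series
$h(y)\in k[[x]][[y]]$. We write
\[
H(y)=h(y)\prod_{c\ge a}(y-y_c)^{e_c}=\sum_{i\ge0}\alpha_iy^i.
\]
The coefficients satisfy
\begin{equation}
\label{coef}
\ord\alpha_i\ge\theta-i\nu,\qquad \ord\alpha_1\ge\theta-\nu_1,
\end{equation}
and for $b<a$ we have
\begin{equation}
\label{value}
F_b=(1+\epsilon'x^{3/2})(1+\epsilon y_b^{3/2})H(y_b).
\end{equation}
If $u_b=v_b$ for all $b$, and $h$ has at least $j$ roots of order
$\ge\lambda>0$ at every $s$, then Weierstrass preparation gives
\begin{equation}
\label{roots}
Z_b\ge j\rho_b\min(\lambda,4^{1-b})\qquad(0\le b\le n).
\end{equation}

\begin{lem}
\label{newton}
Suppose that $a\ge2$.
\begin{enumerate}
\item If $F_0\ne F_1$, then $P_0+P_1\ge\theta+1-\nu_1$.
\item If $F_0=F_1$ and $e_a$ is odd, then $h$ has a root of order
$\ge\nu$ at every $s$.
\end{enumerate}
Suppose further that $a\ge3$, that $F$ is odd at the left end, and that
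$F_0=F_1$.
\begin{enumerate}
\setcounter{enumi}{2}
\item If $F_1\ne F_2$, then
$\min(P_0,P_1)+\frac12P_2\ge\theta+\frac38$.
\item If $F_1=F_2$ and $e_3=0$, then $h$ has at least two roots of order
$\ge\frac1{16}$ at every $s$, counted with multiplicity.
\end{enumerate}
\end{lem}

\begin{proof}
Expand $F_0-F_1$ by \eqref{value}. The term coming from $\alpha_0$ has
order at least $\ord\alpha_0+\frac32$, and the term coming from
$\alpha_i$ has order $\ord\alpha_i+i$ for $i\ge1$. As $\nu\le\frac14$,
part (1) follows from \eqref{coef} and \eqref{count}. If $F_0=F_1$, the
same expansion shows that
\begin{equation}
\label{star}
\ord\alpha_1\ge\min\Big(\ord\alpha_0+\tfrac12,\
\min_{i\ge2}(\ord\alpha_i+i-1)\Big).
\end{equation}
If $e_a$ is odd and $h$ has no root of order $\ge\nu$, then
$\alpha_0\ne0$ and $\ord\alpha_i\ge\ord\alpha_0-i\nu$, with equality for
$i=1$. This contradicts \eqref{star} and proves (2).

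Now expand $F_1-F_2$. The terms have orders $\ord\alpha_0+\frac38$ and
$\ord\alpha_i+\frac i4$ for $i\ge1$. By \eqref{star}, the least of these
is not attained at $i=1$. All the others are at least $\theta+\frac38$
since $\nu\le\frac1{16}$, and (3) follows. If $F_1=F_2$, the least order
is attained twice, hence at some $i\ge2$. For this $i$,
\[
\ord\alpha_i+\tfrac i{16}\le
\min\big(\ord\alpha_0,\ \ord\alpha_1+\tfrac1{16}\big).
\]
When $e_3=0$, the series $H(y)$ converges for $\ord y\ge\frac1{16}$ and
has the same zeros there as $h$. Its Newton polygon gives (4).
\end{proof}

\begin{lem}
\label{break}
Suppose that $F$ is even at the left end and that all $v_c\ge0$, and
take all $u_c=0$. Let $1\le b\le n/2$ and $F_0=\dots=F_{b-1}$. Then
$h(y)-h(y_0)$ is divisible by $\prod_{c<b}(y-y_c)$. If moreover
$F_b\ne F_0$, then $P_0+\dots+P_b\ge b\,2^{1-b}$.
\end{lem}

\begin{proof}
The divisibility follows from \eqref{value}. It gives
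$\ord(F_b-F_c)\ge b\,4^{1-b}$ for $c<b$. Multiply \eqref{count} by
$\rho_c$ and sum over $c<b$, using $\sum_{c<b}\rho_c=\rho_b=2^{b-1}$.
\end{proof}

\section{Functions of Small Degree}
\label{two}

\noindent
We prove Theorem~\ref{twothm} in three steps. We first treat $Y_6$
directly. We then study expressions $F$ that are odd at both ends, for
every $n$. Finally we show that a minimal counterexample produces such
an $F$.

\begin{lem}
\label{bump}
Let $n=6$, $v_3=-\frac14$, and $v_b\ge0$ for $b\ne3$. Then
$P_0+P_1+P_3\ge1$. If $F_0=F_1$, then $P_3\ge1$.
\end{lem}

\begin{proof}
Take $u_3=-\frac14$ and $u_b=0$ otherwise. Then $y_3=x$,
$\theta=-\frac1{16}$ and $\nu=\nu_1=\frac1{16}$. Near $s$, the function
represented by $h$ has divisor $\mathcal Z+\sum_{c\ne3}v_cm_cC_c$, so
\eqref{lap} gives
\[
P_3\ge\tfrac12+4\min_{s\in S}\ord h(y_3).
\]
If $F_0\ne F_1$, then $P_0+P_1\ge\frac78$ by Lemma~\ref{newton}, which
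suffices. If $F_0=F_1$, then $\ord\alpha_1>0$ by \eqref{star}. The terms
of $h=(y-x)H$ of degree at most $1$ in $y$ add up to $-x^2\alpha_1$ at
$y=x$. Hence $\ord h(y_3)\ge2\ord x=\frac18$.
\end{proof}

\noindent
For $n=6$, put $P_L=P_0+\dots+P_3$ and $P_R=P_3+\dots+P_6$. We call $D$
\emph{small} if either $\|D\|<1$ or
\begin{equation}
\label{shape}
P_L<\tfrac34,\qquad P_R<\tfrac34,\qquad P_3<\tfrac18.
\end{equation}

\begin{lem}
\label{nil}
If $n=6$ and $D$ is small, then no $F$ has $0<\min v_b<1$.
\end{lem}

\begin{proof}
Otherwise $v_0,v_1,v_5,v_6\ge1$, $v_2,v_4\ge\frac12$ and
$v_3\ge\frac14$. By symmetry we may assume $v_2\le v_4$. From
\eqref{lap} we get
\[
P_2\ge\tfrac54+\tfrac12v_3+\tfrac14v_4-2v_2,\qquad
P_3\ge1+\tfrac12(v_2+v_4)-2v_3.
\]
If $v_2=v_4=\frac12$, then $P_2,P_4\ge\frac12$ and
$P_2+\frac14P_3\ge\frac34$. If $v_2=\frac12$ and $v_4\ge1$, then
$P_2+P_3\ge1$, both for $v_3\ge1$ and for $v_3\le\frac34$. If
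$v_2\ge1$, then either $v_3\le\frac12$ and $P_3\ge1$, or $v_3=\frac34$
and Lemma~\ref{bump} applies to $F/2$. In no case is $D$ small.
\end{proof}

\begin{lem}
\label{six}
Let $n=6$.
\begin{enumerate}
\item If $D$ is small and $F$ is even at both ends, then $F$ is constant.
\item If \eqref{shape} holds, then no $F$ is odd at exactly one end.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functions with poles bounded by $D$ and all $v_b\ge0$ form a
free $W$-module of finite rank, of which the constants are a direct
summand. If the claim fails, we can thus choose $F$ in this module and
not congruent to a constant modulo $2$.

By Lemma~\ref{break}, $F_0=F_1=F_2$. Call this function $\phi_1$, let
$\phi_2=F_3$, and let $\phi_3$ be the counterpart of $\phi_1$ at the
right end. Both projections are isomorphisms on $C_3$, and we use them
to regard all three as functions on $Y$. The poles of $\phi_i$ are
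bounded by a cuspidal divisor of degree $d_i|S|$ whose multiplicities
depend only on $\ell$, where
\[
d_1\le4(P_0+P_1+P_2),\qquad d_2=4P_3,\qquad d_3\le4(P_4+P_5+P_6).
\]
For instance, for $\phi_1$ we take $\min(D_0,D_1,D_2)$. Pullback by
$\Phi$ multiplies each of these divisors by $4$.

Let $\lambda$ be the constant term of $h$ at $s$. Modulo $(x,y)^6$,
Lemma~\ref{break} shows that $h-\phi_1(x)$ is divisible by $y^3$ and
that $h-\phi_3(y)$ is divisible by $x^3$. Hence
$h\equiv\phi_1(x)+\phi_3(y)-\lambda$, and setting $y=x$ gives
\begin{equation}
\label{three}
\phi_i\equiv\lambda\bmod x^3,\qquad
\phi_1+\phi_2+\phi_3\equiv\lambda\bmod x^6.
\end{equation}
In particular $\phi_i\circ\Phi\equiv\lambda\bmod x^{12}$.

Suppose that the $\phi_i$ are not all equal. Lemma~\ref{break} with
$b=3$ then rules out \eqref{shape}, so $d_1+d_2+d_3\le4\|D\|<4$. If the
$\phi_i$ are distinct, \eqref{three} gives $d_i+d_j\ge3$ for all
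$i\ne j$, which is impossible. So two of them equal a function $\phi$,
and the third, $\psi$, is congruent to $\lambda$ modulo $x^6$. Let $d$
be the smaller of the two $d_i$ belonging to $\phi$, and $d'$ the one
belonging to $\psi$, so that $2d+d'<4$. If $\psi\ne\phi\circ\Phi$, the
functions $\psi-\phi$ and $\psi-\phi\circ\Phi$ give $d+d'\ge3$ and
$4d+d'\ge6$. If $\psi=\phi\circ\Phi$, then $\psi-\phi$ has at most
$\min(4d,d')|S|$ poles, so $4d\ge3$ and $d'\ge3$. Both cases contradict
$2d+d'<4$.

Thus the $\phi_i$ all equal one function $\phi$. If $\phi$ is
nonconstant, then $\phi-\phi\circ\Phi$ is nonzero, vanishes to order $6$
on $S$, and has at most $4d_i|S|$ poles for each $i$. This gives
$P_3\ge\frac38$ and $\|D\|\ge\frac98$, so $D$ is not small. If $\phi$ is
constant, we subtract a lift of it from $F$ and contradict
Lemma~\ref{nil}.

(2) Say $F$ is odd at the left end only. Scale it so that
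$0\le\min v_b<1$, and take all $u_b=0$. Parts (1) and (3) of
Lemma~\ref{newton} force $F_0=F_1=F_2$, and then $h$ is not a unit by
part (4). Hence $\ord F_3\ge\frac1{16}$ on $S$, and $P_3<\frac14$ forces
$F_3=0$. By Lemma~\ref{break} at the right end, $F$ also vanishes on
$C_4,C_5,C_6$. So $h$ is divisible by $y^{4^i}-x$ for $0\le i\le3$, and
$\ord F_0\ge\frac14$ on $S$. Since $P_0+P_1+P_2<1$, we get
$F_0=F_1=F_2=0$. This contradicts Lemma~\ref{nil}.
\end{proof}

\noindent
We return to arbitrary $n\ge5$. Passing from a function to its odd part
can double the poles at the two ends, so we use the modified mass
\[
\|D\|^*=\|D\|-\tfrac12(P_0+P_n).
\]

\begin{prop}
\label{odd}
If $F$ is odd at both ends and $\|D\|^*<1$, then $n=6$, and
$P_b,P_{6-b}\ge\rho_b/8$ for $b=0,1,2$. In particular $\|D\|\ge1$.
\end{prop}

\noindent
Assume the hypotheses of the proposition. Put $B_0=Z_0$, $B_n=Z_n$, and
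$B_b=Z_b+P_b$ for $0<b<n$. Then $B_b\ge|\delta_b|$ for $0<b<n$, and
\begin{equation}
\label{budget}
\|D\|\le\sum_bB_b=2\|D\|^*<2.
\end{equation}
Scale $F$ so that $v_0=0$, and take $u_b=v_b$. Then \eqref{lap} gives
\begin{equation}
\label{first}
\delta_b=\rho_b\theta-3v_b\qquad(b\le a,\ b<n).
\end{equation}
Call the left end \emph{special} if $a\ge3$ and $F_0=F_1=F_2$.

\begin{lem}
\label{end}
\begin{enumerate}
\item If $a=1$, then $B_0+B_1\ge1$. If $a=2$, then $B_0+B_1+B_2\ge1$. If
$a\ge3$ and the left end is not special, then $B_0+B_1+B_2\ge1-\nu_1$.
\item If the left end is not special, then
$\sum_{b<n/2}B_b+\frac12B_{n/2}\ge1$, the last term being absent for odd
$n$.
\item If the left end is special, then $B_0+\dots+B_3\ge1$. This sum is
at least $\frac{17}{16}$ if $e_3\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a=1$, then $|\theta-\delta_1|\ge3$ and $\theta\le P_0<2$. So
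either $\theta\ge0$ and $|\delta_1|>1$, or $\theta<0$ and
$Z_0+|\delta_1|\ge3$.

Let $a=2$, so that $\delta_2=2\theta-\frac32e_2$. If $|e_2|\ge2$, then
$B_1+B_2\ge|\theta|+|\delta_2|\ge\frac32$. If $e_2=\pm1$ and $F_0=F_1$,
then $Z_0+Z_1+Z_2\ge1$ by Lemma~\ref{newton}(2) and \eqref{roots}. If
$e_2=\pm1$ and $F_0\ne F_1$, then $P_0+P_1\ge\theta+\frac34$, that is,
$Z_0+P_1\ge\frac34$. Since $P_1\ge\theta$, we also have
$1>\frac12P_0+P_1\ge\theta+\frac38$. So either $|\theta|\le\frac58$ and
$|\delta_2|\ge\frac14$, or $Z_1\ge-\theta>\frac58$. Each supplies the
missing $\frac14$.

Let $a\ge3$. If $F_0\ne F_1$, then $Z_0+P_1\ge1-\nu_1$. If
$F_0=F_1\ne F_2$, Lemma~\ref{newton}(3) gives
\[
B_0+B_1+B_2=P_0+2P_1+2P_2-4\theta\ge\tfrac98+\tfrac12Z_2.
\]

(2) By the proof of (1), only the case $a\ge3$, $F_0\ne F_1$,
$\nu_1\ne0$ remains. Here $B_0+B_1\ge1-\nu_1$ and $a\le n/2$, and
\eqref{first} gives
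\[
B_{a-1}+\tfrac12B_a\ge\tfrac12|2\delta_{a-1}-\delta_a|
=\tfrac32|v_a|\ge3\cdot2^{-a}\ge\nu_1.
\]

(3) We have $\delta_3=4\theta-\frac34e_3$. If $e_3=0$, then
$Z_b\ge\rho_b/8$ for $b\le3$ by Lemma~\ref{newton}(4) and
\eqref{roots}. If $|e_3|\ge2$, then
$B_1+B_2+B_3\ge3|\theta|+|\delta_3|\ge\frac98$. If $e_3=\pm1$, then
$Z_b\ge\rho_b/16$ for $b\le3$ by Lemma~\ref{newton}(2), so
\[
B_0+B_1+B_2\ge\max\big(\tfrac7{16}+3\theta,\,-4\theta\big),\qquad
B_3\ge\max\big(\tfrac12+\delta_3,\,-\delta_3\big).
\]
For $e_3=-1$ the total is at least
$-4\theta+\frac12+\delta_3=\frac54$. For $e_3=1$ we use
$B_3\ge\frac18(\frac12+\delta_3)-\frac78\delta_3=\frac58-3\theta$, which
makes the total at least $\frac{17}{16}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{odd}]
Apply Lemma~\ref{end} at both ends. If $n\ge7$, or if neither end is
special, we contradict \eqref{budget}. So $n\in\{5,6\}$, and we may
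assume that the left end is special.

We claim that $v_4=\dots=v_n$ implies $v_n=0$. Between any two of the
sets $\{0,1,2\}$, $\{3\}$, $\{4,\dots,n\}$, the $\kappa_{bc}$ add up to
$1$. If $v_n\ne0$, shift the valuations so that they equal $0$ on one
outer set, $t\ge1$ on the other, and $z$ at $b=3$. The $\delta_b$ in the
first set add up to $t+z$, and the end index accounts for a quarter or a
half of this sum. Also $\delta_3=t-2z$. Hence
$\|D\|^*\ge\frac34(t+z)+\frac38(t-2z)>1$, which proves the claim.

Let $n=5$. If $v_4\ne v_5$, then $B_4+B_5\ge1$, contradicting
\eqref{budget}. So $v_4=v_5=0$ and $\delta_3=-2v_3$. As $P_3<1$ and
$Z_3<2$, we have $v_3\in\{0,\frac12\}$. If $v_3=0$, then $P_b=Z_b$, and
Lemma~\ref{newton}(4) with \eqref{roots} gives
$P_1+\dots+P_4\ge\frac18+\frac14+\frac12+\frac14>1$. If $v_3=\frac12$,
then $B_1+B_2+B_3\ge\frac38+1$. At the right end we then have $a=2$,
$e_2=1$ and $\theta=\frac14$, so $B_4+B_5\ge\frac34$ by part (1) or (2)
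of Lemma~\ref{newton}. Both cases are impossible.

Let $n=6$, and suppose that the right end is not special. Then either
$B_4+B_5+B_6\ge1$, or $B_4+B_5+B_6\ge\frac{15}{16}$ and $4(v_3-v_6)$ is
odd. In the second case $e_3\ne0$. Either way Lemma~\ref{end}(3)
contradicts \eqref{budget}.

So both ends are special, and $v_b=0$ for $b\ne3$. Now $\theta=e_3/16$
and $1>P_3\ge-e_3/2$. Lemma~\ref{bump} excludes $e_3=-1$, so $e_3\ge0$.
By parts (2) and (4) of Lemma~\ref{newton}, $h$ has at least $2-e_3$
roots of order $\ge\frac1{16}$. Thus
$P_b=Z_b+\rho_b\theta\ge\rho_b/8$ for $b\le2$, and likewise at the
right end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twothm}]
Take a counterexample $(f,D)$ with $n$ minimal. We may assume that $f$
is defined over $W[\frac12]$. Pulling back to $Y_6$ and using
Lemma~\ref{six}(1), we see that $n\ge7$.

On generic fibres, the map $Y_n\to Y_{n-2}$ that forgets $E_0$ and $E_n$
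is Galois, with group generated by commuting involutions $\sigma$ and
$\sigma'$. Here $\sigma$ exchanges the two points of order $2$ of $E_1$
outside the kernel of $E_1\to E_2$. It therefore changes the sign of
$\Delta(E_1)^{1/2}$. It exchanges the cusp types $(0,\ell)$ and
$(1,\ell)$, and preserves all other types. The involution $\sigma'$ does
the same at the right end. Write $D=D_L+D'+D_R$, where $D_L$ and $D_R$
collect the types with $b\le1$ and $b\ge n-1$.

Let $F=\frac14(1-\sigma)(1-\sigma')f$, and suppose that $F=0$. By
minimality, $f-\sigma f$ and $f-\sigma'f$ are nonzero, hence
nonconstant. The first is fixed by $\sigma'$, so it descends to
$Y_{n-1}$, and its poles are bounded by
\[
\max(D_L,\sigma D_L)+D'+\min(D_R,\sigma'D_R).
\]
The second descends as well, and has the same bound with $\max$ and
$\min$ exchanged. The masses of these two admissible divisors add up to
$2\|D\|$. One of them is less than $1$, contradicting minimality. So
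$F\ne0$.

The divisors $D^+=\max(D,\sigma D,\sigma'D)$ and
$D^-=\min(D,\sigma D,\sigma'D)$ descend to admissible divisors on
$Y_{n-2}$, and $\|D^+\|^*\le\|D\|<1$. The four eigencomponents of $f$
under $\sigma,\sigma'$, when nonzero, are expressions on $Y_{n-2}$ of
the kind studied above, with poles bounded by $D^+$. The component $F$
is odd at both ends. By Proposition~\ref{odd} we have $n-2=6$, and the
lower bounds given there account for $\frac78$ of $\|D^+\|^*$. They
contribute $\frac12$ to each of $P_L$ and $P_R$. The remainder of
$\|D^+\|^*$ is less than $\frac18$, so $D^+$ satisfies \eqref{shape}.

Lemma~\ref{six} now shows that $f-F$ is constant. Hence the poles of $F$
are bounded by $D$, and therefore by $D^-$. Proposition~\ref{odd}
applied to $D^-$ gives $1\le\|D^-\|\le\|D\|$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}
\label{proof}

\noindent
When $2$ does not split in the quadratic field, we need one more
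ingredient. Its proof uses a variant of the Frobenius determinant of
St\"ohr and Voloch \cite{sv}, twisted by the Gauss--Manin connection.

\begin{prop}
\label{nets}
Let $N\ge3$, and let $\cL$ be a line bundle on $X(N)_{\overline\Q}$ with
three independent sections. Then $\deg\cL\ge\frac1{72}\deg j$.
\end{prop}

\begin{proof}
Put $d=\deg\cL$ and $g=\deg\omega=\frac1{12}\deg j$. Reduce modulo a
large prime $p$, and let $V$ be the span of the three sections. Their
Wronskian remains nonzero, so they are linearly independent over the
field of $p$-th powers of functions. Removing base points only lowers
the degree, so we may assume that there are none.

Let $\cH$ be the de Rham bundle of the universal curve, with its
logarithmic connection $\nabla$. It has trivial determinant, and the
sheaf of logarithmic differentials is $\omega^2$. There are two quotient
maps: the Hodge quotient $\cH\to\omega^{-1}$, and the horizontal map
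$\cH\to\omega^p$ given by Verschiebung. Their kernels agree exactly at
the supersingular points. The $p$-curvature of $\cH$ is nilpotent and
kills the kernel $\mathcal U$ of the second map \cite[\S5]{katz}. It is
nonzero, because the residue of $\nabla$ at a cusp is nonzero and
nilpotent.

Put $l=\lfloor p/6\rfloor$ and $\mathcal W=V\otimes\Sym^l\cH$. This
bundle has rank $R=3(l+1)<p$ and trivial determinant. With $\Phi$ as in
\eqref{frob}, we obtain maps
\[
e:\mathcal W\to\cL\otimes\omega^{-l},\qquad
e':\mathcal W\to\Phi^*\cL\otimes\omega^{pl}.
\]
The target of $e'$ is a Frobenius pullback, and $e'$ is horizontal for
its canonical connection. The determinant
\[
\Theta=e'\wedge e\wedge\nabla e\wedge\dots\wedge\nabla^{R-2}e
\]
is a global section of a line bundle of degree
\begin{equation}
\label{degree}
(p^2+R-1)d+\big(pl-(R-1)l+(R-1)(R-2)\big)g.
\end{equation}

We show that $\Theta\ne0$. At the generic point, let $\mathcal N$ be the
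common kernel of all the $\nabla^ie$. It is stable under $\nabla$, hence
under the $p$-curvature. The latter is nilpotent on $\mathcal W$, with
kernel $V\otimes\mathcal U^l$ since $l<p$. If $\mathcal N\ne0$, then
$\mathcal N$ meets this kernel, and the intersection contains a nonzero
horizontal vector by Cartier's theorem \cite[Thm.~5.1]{katz}. Applying
$e$ to it gives a linear relation among our three sections whose
coefficients are $p$-th powers. This is impossible, so $\mathcal N=0$
and $e,\dots,\nabla^{R-1}e$ are independent. If $\Theta=0$, we could
write $e'=\sum_{i\le m}c_i\nabla^ie$ with $c_m\ne0$ and $m\le R-2$. This
contradicts $\nabla e'=0$.

Let $t$ be a local parameter at a supersingular point $s$. As
$\Phi(s)=s$, we can choose a horizontal frame for the target of $e'$ and
a frame for the target of $e$ such that $e(s)=e'(s)$. Then
\[
\xi=e'-\sum_{i=0}^{R-2}\frac{(-t)^i}{i!}\nabla_{d/dt}^i\,e
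\]
vanishes at $s$, and $\nabla\xi$ vanishes to order at least $R-2$. Since
$R<p$, it follows that $\xi$ vanishes to order at least $R-1$. We may
replace $e'$ by $\xi$ in $\Theta$, so $\Theta$ does too.

Thus \eqref{degree} is at least $(R-1)(p-1)g$. Dividing by $p^2$ and
letting $p\to\infty$ gives $d+\frac13g\ge\frac12g$, as required.
\end{proof}

\noindent
The group $\GL_2$ of the finite adeles acts on $\cF$
\cite[Ch.~6]{shimura}. This action preserves reduction factors and
holomorphy on $\fh$. The cusps of level $N$ correspond, equivariantly
for $\GL_2(\widehat\Z)$, to the primitive vectors of $(\Z/N\Z)^2$ up to
sign. Let $T$ be the diagonal subgroup of
$\GL_2(\Z_2)\subset\GL_2(\widehat\Z)$.

\begin{lem}
\label{torus}
Let $f\in\cF$ be nonconstant and holomorphic on $\fh$. Suppose that $f$
is fixed by $T\cap\SL_2(\Z_2)$, and that its polar divisor is invariant
under $T$ and under the scalars $\widehat\Z^*$. Then $r(f)\le72$.
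\end{lem}

\begin{proof}
Let $f$ have level $2^iM$, with $i\ge1$ and $M\ge3$ odd. The quotient of
$X(2^iM)$ by $T\cap\SL_2(\Z_2)$ classifies curves $E$ with a level $M$
structure and two independent cyclic subgroups $G,G'$ of order $2^i$.
The isogeny $E/G\to E\to E/G'$ identifies this quotient with the
geometric generic fibre of $Y_{2i}$. The orbit of a primitive vector
under $T\widehat\Z^*$ is determined by its line modulo $M$ and by the
$2$-adic valuations of its coordinates modulo $2^i$. These data are
exactly the type of the cusp. So the polar divisor of $f$ is admissible,
and Theorem~\ref{twothm} gives $72/r(f)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $\tau$ be imaginary quadratic, with order $\co$ and field $K$.
Multiplication on $\widehat\Z\tau+\widehat\Z$ defines an embedding
$g_\tau:\widehat\co^*\to\GL_2(\widehat\Z)$. The Artin symbol of
$z\in\widehat\co^*$ is trivial on the ring class field. By Shimura
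reciprocity (\cite[Thm.~6.31]{shimura}, \cite{stev}), it sends $f(\tau)$
to $f^{g_\tau(z^{-1})}(\tau)$.

Now $f$ has finitely many conjugates under $\GL_2(\widehat\Z)$, and two
distinct conjugates agree only above finitely many values of $j$. By
hypothesis, we can therefore choose $\tau$, of discriminant not
divisible by $16$, such that $g_\tau(\widehat\co^*)$ fixes the function
$f$. In particular $f$ is fixed by the scalars and by
$C=g_\tau\big((\co\otimes\Z_2)^*\big)$.

Let $A$ be the maximal order of $K\otimes\Q_2$. After replacing $f$ by a
conjugate under $\GL_2(\Q_2)$, we may identify $\Z_2^2$ with $A$ in such
a way that $C$ acts by multiplication. The condition on the discriminant
says that either $\co\otimes\Z_2=A$, or $2$ is unramified in $K$ and
$\co\otimes\Z_2=\Z_2+2A$. If $2$ splits, then $C=A^*$ in both cases.
This group is conjugate to $T$, and Lemma~\ref{torus} applies.

Suppose that $2$ does not split and that $r(f)>72$. If $2$ is inert, the
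primitive vectors of $A$ are its units, and $C\supset1+2A$. If $2$
ramifies, they form two $C$-orbits, the units and the uniformizers. In
both cases each orbit is a union of classes modulo $2$. So the polar
divisor of $f$ is invariant under $U=1+2\mathrm M_2(\Z_2)$, a group that
contains $T$.

By Proposition~\ref{nets}, the functions whose poles are bounded by
those of $f$ are spanned by $1$ and $f$. After adding a constant, we may
thus assume that $U\cap\SL_2(\Z_2)$ acts on $f$ through a character
$\chi$. Since the scalars fix $f$, we have $\chi(-1)=1$. Write
\[
u(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
\bar u(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad
t_z=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}.
\]
Conjugating $u(2)$ by $t_3$ and $\bar u(2)$ by $t_3^{-1}$ shows that
$\chi$ kills $u(16)$ and $\bar u(16)$. So $\alpha=\chi(u(8))$ and
$\beta=\chi(\bar u(8))$ are signs. The identities
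\begin{gather*}
u(2)\bar u(2)=\bar u(\tfrac25)\,t_5\,u(\tfrac25),\\
u(1)\,t_5\,u(-1)=t_5\,u(-\tfrac{24}{25}),\qquad
\bar u(1)\,t_5\,\bar u(-1)=t_5\,\bar u(24)
\end{gather*}
show that $\chi$ takes the values $\alpha\beta$, $\beta$ and $\alpha$ on
three $\SL_2(\Z_2)$-conjugates of $t_5$. One of these values is $1$.
Hence some $\SL_2(\Z_2)$-conjugate of $f$ is fixed by $-1$ and $t_5$,
which generate $T\cap\SL_2(\Z_2)$ topologically. Its polar divisor is
still invariant under the scalars and the normal subgroup $U$.
Lemma~\ref{torus} gives $r(f)\le72$, a contradiction.
\end{proof}

\section{Principal moduli}
\label{haupt}

\begin{proof}[Proof of Corollary~\ref{maincor}]
The function $f$ is fixed by every element of $\GL_2(\widehat\Z)$ that
is upper triangular modulo $n$ (see \cite[\S3]{cms}). These elements
include $T$ and the scalars, so the bound in (1) follows from
Lemma~\ref{torus}. By the usual criterion for eta quotients,
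$\ff(48\tau)$ is modular for $\Gamma_0(2304)$. It has rational
$q$-expansion and reduction factor $72$, so it attains the bound.

In (2), a fractional linear transformation over $\Q$ moves the unique
pole of $f$ on the compactification of $G\backslash\fh$ to the cusp
$\infty$. Then $f$ is holomorphic on $\fh$, and (1) applies. Finally,
$G\backslash\fh$ has area $\frac\pi3r(f)$.
\end{proof}

\noindent
For example, the principal modulus for the Fricke group of level $71$,
whose class polynomials are compared with Weber's in \cite[\S4]{cms},
has reduction factor $36$. For congruence subgroups of
$\mathrm{PSL}_2(\Z)$ of genus $0$, the bound $72$ can be read off from
the classification in \cite{cly}, as Ehrlich and Kieffer note in
\cite[Prop.~6.7]{ek}. Theorem~\ref{mainthm} concerns curves of unbounded
genus, where no finite list is available.

The bounds of Br\"oker and Stevenhagen rest on Abramovich's inequality
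between gonality and the first Laplace eigenvalue \cite{abr}. With the
Kim--Sarnak estimate \cite{kim} it gives $100.83$, and with the
conjectural eigenvalue $\frac14$ it gives $96$. The idea of bounding
degrees by counting supersingular points goes back to Ogg \cite{ogg},
and was developed by Poonen \cite{poonen}. Their arguments take place at
a prime not dividing the level, whereas Section~\ref{two} works at $2$
whatever the level is.

Our proof uses both hypotheses of Theorem~\ref{mainthm}. Holomorphy
ensures that $\sigma$ and $\sigma'$ alter the polar divisor only at the
two ends. The condition on the discriminants leads to a model whose
special fibre has reduced components at those ends. For functions with
poles in $\fh$, and for discriminants divisible by $16$, the bounds of
\cite{bs} still apply, and we do not know whether $72$ can be exceeded.

\end{document}
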